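\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp typical statistics]{Sharp laws for the statistics of patterns in typical cut and project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

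\begin{document}

\begin{abstract}
We determine the rate of convergence of patch frequencies in typical cubical cut and project sets, in every dimension and codimension, by a necessary and sufficient criterion of Khintchine type. We obtain such criteria also for each individual patch and for the repetitivity function. The main step extends Beck's theorem on Kronecker sequences to arbitrary systems of linear forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A cut and project set is formed by projecting to a $d$-dimensional subspace $E\subset\R^k$ those lattice points which lie in a slice around $E$. These sets are standard models of quasicrystals. Each of their finite patterns recurs with bounded gaps and has a frequency. The size of the gaps, and the speed with which the frequency is approached, measure how ordered the set is.

Haynes, Julien, Koivusalo and Walton \cite{HJKW} studied both quantities for cubical windows and almost every $E$. They proved that the number of appearances of a patch in a box of size $R$ differs from its expected value by $O((\log R)^{k+\epsilon})$. They also bounded the repetitivity function by a multiple of $r^{k-d}(\log r)^{(2k-1)/d-1+\epsilon}$, and showed that it is not $O(r^{k-d}(\log r)^{1/d})$.

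The first of these results concerns the discrepancy of $k-d$ linear forms in $d$ variables, and more is known in the two extreme cases. For $d=1$, Beck \cite{Beck} proved that the discrepancy with respect to boxes is almost surely $O((\log R)^{k-1}\phi(\log\log R))$ precisely when $\sum1/\phi(n)$ converges. The case $k=2$ goes back to Khintchine \cite{Khi}. For $k-d=1$, Wu \cite{Wu} obtained the corresponding lower bound and an upper bound with $\phi^3$ in place of $\phi$, leaving the exact criterion open. When $d$ and $k-d$ both exceed one, we know of no improvement on the exponent $k+\epsilon$.

The exponent $k-1+\epsilon$ appears in Skriganov's theorem \cite{Skr98} on dilates of a fixed polytope and Haar almost every lattice, but the lattices relevant here form a null set. See also \cite{AG} for an exact criterion for planar polygons, and \cite{KoL} for the discrepancy of more general cut and project sets.

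In this paper we prove the exact criterion for all $d$ and $k$. The lower bound holds for actual patches, and around every point of the set. We then find the exact criterion for repetitivity.

\subsection{Statement of results}

We work in the setting of \cite{HJKW}. Let $0<d<k$ and put $m=k-d$. The {\bf physical space} $E$ is the graph of a linear map $L:\R^d\to\R^m$, and the {\bf slice} is $\mathcal S=E+(\{0\}^d\times[0,1]^m)$. Let $\pi$ be a projection onto $E$ which is injective on $\Z^k$. A (regular) {\bf cubical cut and project set} is a set
\[
Y=\pi(\mathcal S\cap(\Z^k+x_0)),\qquad\text{where }(\Z^k+x_0)\cap\partial\mathcal S=\emptyset .
\]
Write $\tilde y\in\Z^k+x_0$ for the lift of $y\in Y$. The {\bf $r$-patch} $P(y,r)$ consists of those $y'\in Y$ for which the first $d$ coordinates of $\tilde y'-\tilde y$ lie in $[-r,r]$. Its {\bf class} is the set $P(y,r)-y$. For a class $\PP$ of $r$-patches, let $\xi_\PP(y,R)$ be the proportion of points of $P(y,R)$ whose $r$-patch has class $\PP$. The {\bf frequency} $\xi_\PP$ is the limit of $\xi_\PP(y,R)$ as $R\to\infty$.

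Throughout, $\phi:[0,\infty)\to(0,\infty)$ is a fixed non-decreasing function. All of our results are governed by the series
\begin{equation}\label{eq:series}
\sum_{n=1}^\infty\frac1{\phi(n)}.
\end{equation}

\begin{theorem}\label{main:uniform}
For almost every $L$, the following holds for all corresponding cubical cut and project sets $Y$ and all $y\in Y$. If \eqref{eq:series} converges, then
\[
|\xi_\PP(y,R)-\xi_\PP|\le C\,\frac{(\log R)^{k-1}\phi(\log\log R)}{R^d}
\]
for all $R\ge3$ and all classes $\PP$, where $C$ depends only on $L$ and $\phi$. If \eqref{eq:series} diverges, then
\[
\limsup_{R\to\infty}\ \sup_\PP\frac{R^d\,|\xi_\PP(y,R)-\xi_\PP|}{(\log R)^{k-1}\phi(\log\log R)}=\infty .
\]
\end{theorem}

Thus $(\log R)^{k+\epsilon}$ in \cite[Theorem 1.1]{HJKW} may be replaced by $(\log R)^{k-1}(\log\log R)^{1+\epsilon}$, and this fails for $\epsilon=0$. The next theorem shows that, in codimension at least two, no single patch does better. In codimension one, each patch gains exactly one logarithm.

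\begin{theorem}\label{main:single}
Let $k\ge3$. Put $\kappa=k-1$ if $m\ge2$, and $\kappa=k-2$ if $m=1$. For almost every $L$, for all corresponding $Y$, all $y\in Y$ and every class $\PP$ of $r$-patches with $r\ge1$, the quantity
\[
\limsup_{R\to\infty}\frac{R^d\,|\xi_\PP(y,R)-\xi_\PP|}{(\log R)^{\kappa}\phi(\log\log R)}
\]
is finite if \eqref{eq:series} converges, and infinite if it diverges.
\end{theorem}

For $k=2$ each patch has bounded discrepancy, as is classical. Theorem \ref{main:single} shows that for cubical windows this does not extend to $d=1$ and $k\ge3$, contrary to \cite[Remark 5.8]{HJKW}.

Behind these results is a statement about linear forms. Let $B\subset\Z^d$ be a product of integer intervals and let $Q\subset\R^m$ be a {\bf box}, by which we mean a product of intervals of length at most $1$. Define the {\bf discrepancy}
\[
D(B,Q)=\#\{(n,p)\in B\times\Z^m\mid L(n)+p\in Q\}-\#B\cdot|Q|,
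\]
and let $\Delta_N(L)$ be the supremum of $|D(B,Q)|$ over all $Q$ and all $B\subset[-N,N]^d$.

\begin{theorem}\label{main:forms}
The estimate $\Delta_N(L)\ll_{L,\phi}(\log N)^{k-1}\phi(\log\log N)$, for $N\ge3$, holds for almost every $L$ if \eqref{eq:series} converges, and for almost no $L$ if it diverges.
\end{theorem}

Finally, let the {\bf repetitivity function} $M(r)$ be the least integer $N$ such that $\xi_\PP(y,N)>0$ for all $y$ and all classes $\PP$ of $r$-patches. Using Euclidean balls as search regions would change it by a bounded factor.

\begin{theorem}\label{main:repetitivity}
Let $k\ge3$. The estimate
\[
M(r)\ll_{L,\phi}r^{k-d}\Bigl(\log r\,(\log\log r)^{k-d}\,\phi(\log\log r)\Bigr)^{1/d},\qquad r\ge3,
\]
holds for almost every $L$ if \eqref{eq:series} converges, and for almost no $L$ if it diverges.
\end{theorem}

In particular the power $1/d$ of $\log r$ is the correct one, although it was expected to be far from optimal when $m>1$ \cite[Remark 4.1]{HJKW}. The remaining case $k=2$ is that of Morse and Hedlund \cite{MH}, where the same criterion holds without the factor $(\log\log r)^{k-d}$.

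Section \ref{sec:toolbox} collects standard facts. The convergence parts of Theorems \ref{main:uniform}--\ref{main:forms} are proved in Section \ref{sec:upper}, and the divergence parts in Section \ref{sec:lower}. Section \ref{sec:rep} treats repetitivity.

\subsection{Notation}

For a vector $x$, we write $|x|$ for the maximum norm and $\|x\|$ for the distance in this norm to the integer lattice. For a set $A$, $|A|$ is its Lebesgue measure and $\chi_A$ its indicator. We put $\T=\R/\Z$ and $e(x)=\exp(2\pi\mathrm ix)$. The rows of $L$ are $\alpha_1,\dots,\alpha_m\in\R^d$, and $L_j(n)=\inner{\alpha_j}n$. For $h\in\Z^m$:
\begin{itemize}
\item $\theta(h)=\sum_jh_j\alpha_j\in\R^d$, so that $\inner h{L(n)}=\inner{\theta(h)}n$;
\item $[h]=\prod_{j=1}^m\max\{1,|h_j|\}$;
\item $\Pi(h)=[h]\prod_{i=1}^d\|\theta_i(h)\|$.
\end{itemize}
Implied constants may depend on $k$ and $\phi$, and dependence on $L$ is shown by a subscript. Unless stated otherwise, $\Prob$ and $\Ex$ refer to Lebesgue measure on $L\in[0,1)^{dm}$. When discussing $Y$ or $\Pi$ we discard the null set on which $1$ and the entries of $L$ are rationally dependent.

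\section{Toolbox}\label{sec:toolbox}

\subsection{Patches and discrepancy}

If $\tilde y=(x,x')\in\R^d\times\R^m$, put $y^*=x'-L(x)\in(0,1)^m$. These points are dense in the cube. For each $n\in\Z^d$ there is exactly one $y'\in Y$ with $\tilde y'-\tilde y$ of the form $(n,p)$, and it is determined by the condition $y^*-L(n)+p\in(0,1)^m$.

Call a component of $(0,1)\setminus\{L_j(n)\bmod1\mid|n|\le r\}$ an {\bf $r$-gap} of $L_j$. By the above, the classes $\PP$ of $r$-patches correspond to the boxes $Q=I_1\times\dots\times I_m$ in which each $I_j$ is an $r$-gap of $L_j$. The patch at $y$ has class $\PP$ exactly when $y^*$ lies in this {\bf acceptance domain} $Q$, and $\xi_\PP=|Q|$; see \cite[Lemmas 2.1 and 2.2]{HJKW}. Writing $D_N(Q)=D(\Z^d\cap[-N,N]^d,Q)$, we obtain
\begin{equation}\label{eq:dictionary}
(2N+1)^d(\xi_\PP(y,R)-\xi_\PP)=D_N(Q-y^*),\qquad N=\lfloor R\rfloor .
\end{equation}
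If $r\ge1$, the side lengths of $Q$ satisfy
\begin{equation}\label{eq:sides}
\ell_j\equiv L_j(n^{(j)})\pmod1,\qquad n^{(j)}\in\Z^d,\quad0<|n^{(j)}|\le2r .
\end{equation}

\subsection{Probability}

Surjective homomorphisms of tori preserve Haar measure. Hence $\theta(h)\bmod1$ is uniform on $\T^d$ for $h\ne0$, and $\theta(h)$ and $\theta(h')$ are independent modulo $1$ when $h$ and $h'$ are not proportional. We use the following form of the Borel--Cantelli lemma.

\begin{lemma}[{\cite[Lemma 2.3]{Har}}]\label{lem:BC}
If $A_1,A_2,\dots$ are events with $\sum\Prob(A_t)=\infty$, then
\[
\Prob(\limsup A_t)\ge\limsup_{T\to\infty}\frac{(\sum_{t\le T}\Prob(A_t))^2}{\sum_{t,u\le T}\Prob(A_t\cap A_u)} .
\]
\end{lemma}

\subsection{Diophantine approximation}

By the convergence Borel--Cantelli lemma, almost every $x\in\R^l$ satisfies
\begin{equation}\label{eq:dioph}
\|\inner nx\|\gg_x|n|^{-l-1/2}\qquad(n\in\Z^l\setminus\{0\}).
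\end{equation}

\begin{lemma}[Gallagher \cite{Gal}]\label{lem:gallagher}
Let $l\ge1$ and let $\psi$ be positive and non-increasing, with $\sum_h\psi(h)(\log h)^{l-1}=\infty$. For almost every $x\in\R^l$ there are infinitely many $h\in\N$ with $\prod_i\|hx_i\|<\psi(h)$.
\end{lemma}

\begin{lemma}[Khintchine's flatness theorem, see \cite{KaL}]\label{lem:flat}
If a convex body in $\R^k$ contains no point of a lattice, then it has width $O(1)$ with respect to some non-zero vector $w$ of the dual lattice. That is, $|\inner w{x-x'}|\ll1$ for all $x,x'$ in the body.
\end{lemma}

\section{Upper estimates for frequencies of patterns}\label{sec:upper}

The Erd\H os--Tur\'an--Koksma inequality bounds $\Delta_N$ by a sum of terms $\Pi(h)^{-1}$, and loses a logarithm on those $h$ for which $\Pi(h)$ is large. Our first lemma removes this loss. Dyadic decompositions of this kind were used in lattice point problems by Skriganov \cite{Skr94,Skr98}. For the effect of smooth weights on discrepancy, see also \cite{CT}.

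\begin{lemma}\label{lem:inequality}
For all $N\ge2$,
\[
\Delta_N(L)\ll(\log N)^{k-1}+\sum_{0<|h|\le N^{2d}}\min\{\Pi(h)^{-1},\Pi(h)^{-2}\}.
\]
\end{lemma}

\begin{proof}
Write $B=\Z^d\cap\prod_{i\le d}(a_i,b_i)$ with integers $a_i<b_i\le a_i+2N+2$. For $d<i\le k$, let $a_i\le b_i$ be the endpoints of the sides of $Q$. A {\bf scale} is a vector $s=(s_1,\dots,s_k)$ of integer powers of $2$, with $1\le s_i\le2N+1$ for $i\le d$ and $s_i\le1$ for $i>d$. Put $V(s)=s_1\cdots s_k$. If $V(s)\ge1$ then every $s_i\gg N^{-d}$. So there are $O((\log N)^k)$ scales with $V(s)\ge1$, and $O((\log N)^{k-1})$ with $V(s)=1$.

Fix a smooth non-decreasing function $u$, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$, and a smooth compactly supported $v\ge\chi_{[-2,2]}$. For $\tau>0$ set
\begin{gather*}
u_{i,\tau}(z)=u\Bigl(\frac{z-a_i}\tau\Bigr)u\Bigl(\frac{b_i-z}\tau\Bigr),\qquad w_{i,\tau}=u_{i,\tau}-u_{i,2\tau},\\
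v_{i,\tau}(z)=v\Bigl(\frac{z-a_i}\tau\Bigr)+v\Bigl(\frac{z-b_i}\tau\Bigr).
\end{gather*}
Then $w_{i,\tau}\ge0$, and it vanishes unless $\dist(z,\{a_i,b_i\})\le2\tau$. On $\Z^d\times\R^m$ define $w_s(z)=\prod_iw_{i,s_i}(z_i)$ and $v_s(z)=\prod_iv_{i,s_i}(z_i)$. Since $u_{i,\tau}=0$ for $\tau\ge b_i-a_i$, the sum of $w_s$ over all scales telescopes to the indicator of $B\times\operatorname{int}Q$. We claim that
\begin{equation}\label{eq:sandwich}
f\le\chi_{B\times Q}\le f+g,\qquad\text{where }f=\sum_{V(s)\ge1}w_s,\quad g=\sum_{V(s)=1}v_s .
\end{equation}
The first inequality is clear. Suppose that $z\in B\times Q$ and $f(z)<1$. Then there is a scale with $V(s)<1$ and $\dist(z_i,\{a_i,b_i\})\le2s_i$ for all $i$. Indeed, either an omitted term $w_s(z)$ is non-zero, or $z_i\in\{a_i,b_i\}$ for some $i>d$, in which case we take that $s_i$ small and the others maximal. By repeatedly doubling coordinates $s_i<1$ we reach a scale with $V(s)=1$ satisfying the same inequalities. Thus $g(z)\ge1$, which proves \eqref{eq:sandwich}.

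For any of these smooth functions $F$, Poisson summation in $p$ gives
\begin{gather*}
\sum_{n\in\Z^d}\sum_{p\in\Z^m}F(n,L(n)+p)=\sum_{h\in\Z^m}F^\sharp(h),\\
F^\sharp(h)=\sum_{n\in\Z^d}\int_{\R^m}F(n,x)\,e(\inner{\theta(h)}n-\inner hx)\,dx .
\end{gather*}
By \eqref{eq:sandwich} we also have $f^\sharp(0)\le\#B\cdot|Q|\le f^\sharp(0)+g^\sharp(0)$. Therefore
\begin{equation}\label{eq:poisson}
|D(B,Q)|\le g^\sharp(0)+\sum_{h\ne0}\bigl(|f^\sharp(h)|+|g^\sharp(h)|\bigr).
\end{equation}
The functions $w_{i,\tau}$ and $v_{i,\tau}$ are bounded, are supported on two intervals of length $O(\tau)$, and have fourth derivative $O(\tau^{-4})$. Put $\lambda_i=\|\theta_i(h)\|$ for $i\le d$ and $\lambda_{d+j}=\max\{1,|h_j|\}$. Summing or integrating by parts four times in each variable, and recalling that $s_i\le1$ for $i>d$, we get
\[
|w_s^\sharp(h)|+|v_s^\sharp(h)|\ll K_s(h):=\prod_{i=1}^k\frac{s_i}{(1+s_i\lambda_i)^4}.
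\]
In particular $g^\sharp(0)\ll(\log N)^{k-1}$. For both $a=1$ and $a=2$,
\[
\sum_{V(s)\ge1}K_s(h)\le\sum_sV(s)^{a-1}K_s(h)\le\prod_{i=1}^k\sum_{\tau\in2^\Z}\frac{\tau^a}{(1+\tau\lambda_i)^4}\ll\Pi(h)^{-a}.
\]
Finally, if $V(s)\ge1$ then $\sum_{|h|>N^{2d}}K_s(h)\ll N^d(N^{-d}N^{2d})^{-3}=N^{-2d}$. So the terms of \eqref{eq:poisson} with $|h|>N^{2d}$ contribute $O(1)$.
\end{proof}

Next we count the $h$ for which $\Pi(h)$ has a given size. Let $\mathcal D(h,\epsilon)$ be the set of $\delta\in\{\frac12,\frac14,\frac18,\dots\}^d$ with $\epsilon/2<[h]\delta_1\cdots\delta_d\le\epsilon$. Let $A(h,\delta)$ be the event that $\|\theta_i(h)\|\le\delta_i$ for all $i$, and put
\[
Z_T(\epsilon)=\sum_{0<|h|\le e^T}\ \sum_{\delta\in\mathcal D(h,\epsilon)}\chi_{A(h,\delta)} .
\]

\begin{lemma}\label{lem:variance}
If $k\ge3$, $T\ge1$ and $\epsilon\ge e^{-T}$, then $\Ex Z_T(\epsilon)$ and $\Var Z_T(\epsilon)$ are both $O(\epsilon T^{k-1})$.
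\end{lemma}

\begin{proof}
Any $d-1$ coordinates of $\delta\in\mathcal D(h,\epsilon)$ determine the other, and each takes $O(T)$ values. So $\#\mathcal D(h,\epsilon)\ll T^{d-1}$. Since $\Prob(A(h,\delta))\ll\epsilon/[h]$ and $\sum_{|h|\le e^T}[h]^{-1}\ll T^m$, the bound for the mean follows.

Only proportional pairs $h,h'$ contribute to the variance. Up to sign, they have the form $h=ag$, $h'=bg$, with $g\in\Z^m\setminus\{0\}$ and coprime $a,b\in\N$. Let $F$ be the convolution of the indicators of $[-\delta_i/a,\delta_i/a]$ and $[-\delta_i'/b,\delta_i'/b]$. The numbers $p/a-q/b$, with $0\le p<a$ and $q\in\Z$, run once through $(ab)^{-1}\Z$. As $F$ is even and non-increasing on $[0,\infty)$, we obtain the classical overlap estimate
\begin{align*}
|\{x\in\T\mid\|ax\|\le\delta_i,\ \|bx\|\le\delta_i'\}|&=\sum_{l\in\Z}F\Bigl(\frac l{ab}\Bigr)\le ab\int F+F(0)\\
&=4\delta_i\delta_i'+2\min\Bigl\{\frac{\delta_i}a,\frac{\delta_i'}b\Bigr\}.
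\end{align*}
Multiply these inequalities over $i$. The covariance of $A(ag,\delta)$ and $A(bg,\delta')$ is then at most a constant times the sum, over non-empty $S\subseteq\{1,\dots,d\}$, of
\[
\prod_{i\in S}\min\Bigl\{\frac{\delta_i}a,\frac{\delta_i'}b\Bigr\}\prod_{i\notin S}\delta_i\delta_i'
\le\frac{\epsilon}{[g](ab)^{(\nu+\#S)/2}}\prod_{i\in S}\Gamma\Bigl(\frac{b\delta_i}{a\delta_i'}\Bigr)\prod_{i\notin S}\sqrt{\delta_i\delta_i'} .
\]
Here $\Gamma(x)=\min\{x,1/x\}^{1/2}$, and $\nu$ is the number of non-zero coordinates of $g$, so that $[ag]=a^\nu[g]$.

Consider first the terms with $\nu+\#S\ge3$. The sum of the two products over $\delta'$ is $O(1)$, there are $O(T^{d-1})$ choices of $\delta$, and the sum over $a,b$ converges. Summing over $g$ gives $O(\epsilon T^{k-1})$.

In the remaining terms $\nu=1$ and $S=\{i\}$. Fix $g$, $a$, and all $\delta_l,\delta_l'$ with $l\ne i$. Then $\delta_i$ is determined. For each $b$ there is at most one $\delta_i'$, and $b\delta_i'$ is independent of $b$ up to a factor $2$. Hence, for some $b_0>0$,
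\[
\sum_b\frac1b\,\Gamma\Bigl(\frac{b\delta_i}{a\delta_i'}\Bigr)\ll\sum_{b\ge1}\frac1b\min\Bigl\{\frac b{b_0},\frac{b_0}b\Bigr\}\ll1 .
\]
The sums over $\delta_l,\delta_l'$ converge. The sums of $1/a$, and of $1/[g]$ over the coordinate axes, are each $O(T)$. The total is $O(\epsilon T^2)$, which suffices since $k\ge3$.
\end{proof}

We combine the lemmas by truncation and Chebyshev's inequality, as is done for sums of partial quotients in \cite{DV}. Second moments also play a central role in \cite{Beck}.

\begin{proof}[Proof of Theorems \ref{main:uniform} and \ref{main:forms}, convergence case]
By \eqref{eq:dictionary} it is enough to bound $\Delta_N(L)$. For $k=2$ the bound is Khintchine's \cite{Khi} (see also \cite{Beck}), so let $k\ge3$. Replacing $\phi(t)$ by $\min\{\phi(t),1+t^2\}$, and using monotonicity and convergence, we may assume that $t\ll\phi(t)\ll t^2$ for $t\ge1$. For a large integer $t$ put
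\[
T=2de^{t+1},\qquad\epsilon_l=\frac{2^l}{T^{k-1}\phi(t)},\qquad W_t=\sum_{l\ge0}\min\{\epsilon_l^{-1},\epsilon_l^{-2}\}Z_T(\epsilon_l).
\]
By Lemma \ref{lem:variance} and the triangle inequality in $L^2$,
\begin{gather*}
\Ex W_t\ll T^{k-1}\log(1/\epsilon_0)\ll T^{k-1}t\ll T^{k-1}\phi(t),\\
(\Var W_t)^{1/2}\ll\sum_{l\ge0}(T^{k-1}/\epsilon_l)^{1/2}\ll T^{k-1}\phi(t)^{1/2}.
\end{gather*}
So the event $W_t>\Ex W_t+T^{k-1}\phi(t)$ has probability $O(1/\phi(t))$. By the bound for the mean, so does the event $Z_T(\epsilon_d)\ne0$. Almost surely, neither occurs for large $t$.

Take such a $t$ and $0<|h|\le e^T$. Choose powers of two with $\|\theta_i(h)\|\le\delta_i<2\|\theta_i(h)\|$. If $[h]\delta_1\cdots\delta_d\le\epsilon_d$, then doubling coordinates of $\delta$ would lead to an element of $\mathcal D(h,\epsilon_d)$, contradicting $Z_T(\epsilon_d)=0$. Hence $h$ is counted by $Z_T(\epsilon_l)$ for some $l>d$ with $\epsilon_l\asymp\Pi(h)$. It follows that
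\[
\sum_{0<|h|\le e^T}\min\{\Pi(h)^{-1},\Pi(h)^{-2}\}\ll W_t\ll T^{k-1}\phi(t).
\]
Given a large $N$, take $t=\lfloor\log\log N\rfloor$. Then $N^{2d}\le e^T$ and $T\ll\log N$, and Lemma \ref{lem:inequality} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:single}, convergence case]
Only $m=1$, $d\ge2$ remains. Let $\beta(x)=x-\lfloor x\rfloor-\frac12$. Write $Q-y^*=(a,a+\ell)$, with $\ell\equiv L(n)$ as in \eqref{eq:sides}. Away from its endpoints, which regularity excludes, the indicator of this interval modulo $1$ is $\ell+\beta(x-a-\ell)-\beta(x-a)$. So with $B=\Z^d\cap[-N,N]^d$,
\[
D_N(Q-y^*)=\sum_{v\in B-n}\beta(L(v)-a)-\sum_{v\in B}\beta(L(v)-a).
\]
Move $B$ to $B-n$ in at most $2dr$ unit steps. Each step adds one face and removes another. Since $\beta(x)=\int_0^1(u-\chi_{[0,u)}(x))\,du$ on $[0,1)$, the sum over a face orthogonal to the $i$th axis has modulus at most $\Delta_N(L^{(i)})$, where $L^{(i)}$ is $L$ with its $i$th variable deleted. Thus $|D_N(Q-y^*)|\le4dr\max_i\Delta_N(L^{(i)})$. Now apply Theorem \ref{main:forms} with $k-1$ in place of $k$.
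\end{proof}

\begin{remark}
The estimates for patches of types I and II in \cite[Theorem 5.1]{HJKW} are obtained by cutting acceptance domains into boxes. So they also hold with $(\log R)^{k-1}\phi(\log\log R)$ in place of $(\log R)^{k+\epsilon}$, for $R\ge3$, whenever \eqref{eq:series} converges.
\end{remark}

\section{Lower estimates for frequencies of patterns}\label{sec:lower}

As in \cite{Beck,Wu}, large discrepancy will come from one small value of $\Pi(h)$. We isolate its contribution by averaging over $N$ with the box held fixed. This gives a bound at every base point. Put $A=(m+2)(d+1)$.

\begin{lemma}\label{lem:resonance}
For almost every $L$ there are $c,C>0$ with the following property. For every sufficiently large $h\in\N^m$ and every box $Q$, with side lengths $\ell_j$, there is an integer $N\in[|h|,|h|^{2A}]$ such that
\[
|D_N(Q)|\ge\frac c{\Pi(h)}\prod_{j=1}^m\|2h_j\ell_j\|-C .
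\]
\end{lemma}

\begin{proof}
By \eqref{eq:dioph} we may assume that, for non-zero integer vectors $n,g,v$ with $|v|\le2$,
\begin{equation}\label{eq:dioph2}
\|L_j(n)\|\gg_L|n|^{-d-1/2},\qquad\|\inner v{\theta(g)}\|\gg_L|g|^{-m-1}.
\end{equation}
Let $J=|h|^A$ and $\eta=J^{-d-1}$, and let $\zeta$ be the uniform probability density on $[-\eta,\eta]^m$. For each $j$, the numbers $L_j(n)$ with $|n|\le2J$ are more than $2\eta$ apart modulo $1$. So replacing $\chi_Q$ by $\chi_Q*\zeta$ changes $D_N(Q)$ by $O(1)$ when $N<2J$. Expanding in a Fourier series,
\[
D_N(Q)=\sum_{g\ne0}c_g\prod_{i=1}^d\frac{\sin\pi(2N+1)\theta_i(g)}{\sin\pi\theta_i(g)}+O(1),\qquad c_g=\widehat{\chi_Q}(g)\widehat\zeta(g).
\]
Here $|c_g|\le b_g:=\prod_j\min\{1,|g_j|^{-1},\eta^{-1}g_j^{-2}\}$. The product of the numerators equals
\[
(2\mathrm i)^{-d}\sum_{\sigma\in\{\pm1\}^d}\sigma_1\cdots\sigma_d\,e\bigl((N+\tfrac12)\inner\sigma{\theta(g)}\bigr).
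\]
Put $\mathbf1=(1,\dots,1)$ and $\omega=\inner{\mathbf1}{\theta(h)}$. Multiply $D_N(Q)$ by $e(-(N+\frac12)\omega)$ and average over $J\le N<2J$. The two terms $(g,\sigma)=\pm(h,\mathbf1)$ contribute
\[
(2\mathrm i)^{-d}\,\frac{2\operatorname{Re}c_h}{\prod_i\sin\pi\theta_i(h)} .
\]
For any other term, put $\beta=\inner\sigma{\theta(g)}-\omega$ and
\[
X_0=\min\{J,\|\beta\|^{-1}\},\qquad X_i=\min\{|g|^{m+1},\|\theta_i(g)\|^{-1}\}\quad(1\le i\le d).
\]
Summing the geometric series and using \eqref{eq:dioph2}, its contribution is $O_L(J^{-1}b_gX_0\cdots X_d)$. If $g=\pm h$, then \eqref{eq:dioph2} bounds this by $O_L(J^{-1}|h|^{(m+1)(d+1)})=O_L(1)$.

Suppose that $g\ne\pm h$. Since $\|\beta\|+\sum_i\|\theta_i(g)\|\ge\|\omega\|\gg_L|h|^{-m-1}$, at least one of $X_0,\dots,X_d$ is $O_L(|h|^{m+1})$. These terms therefore contribute $O_L(U_h)$ in total, where
\[
U_h=\frac{|h|^{m+1}}J\sum_{g\ne0,\pm h}b_g\sum_\sigma\sum_{l=0}^d\ \prod_{\substack{0\le i\le d\\ i\ne l}}X_i
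\]
does not depend on $Q$. Any $d$ of the variables $\beta,\theta_1(g),\dots,\theta_d(g)$ are independent and uniform modulo $1$. This is because $\theta_i(g)$ depends only on the $i$th column of $L$, while the $l$th column enters $\beta$ with coefficient vector $\sigma_lg-h\ne0$. Consequently
\[
\Ex U_h\ll\frac{|h|^{m+1}}J\sum_{g\ne0}b_g(\log(J|g|))^d\ll|h|^{-m-3}(\log|h|)^k .
\]
This is summable over $h$, so $U_h$ is almost surely bounded. As $\widehat\zeta(h)$ is real and at least $1/2$, we have shown that
\begin{equation}\label{eq:extract}
\max_{J\le N<2J}|D_N(Q)|\ge\frac{c'|\operatorname{Re}\widehat{\chi_Q}(h)|}{\prod_i\|\theta_i(h)\|}-O_L(1)
\end{equation}
for a constant $c'>0$. If $z$ is the centre of $Q$, then
\[
\operatorname{Re}\widehat{\chi_Q}(h)=\cos(2\pi\inner hz)\prod_j\frac{\sin\pi h_j\ell_j}{\pi h_j}.
\]
Since $\max\{|\cos x|,|\cos2x|\}\ge1/2$, the cosine has modulus at least $1/2$ for one of the vectors $h$ and $2h$. Apply \eqref{eq:extract} to that vector. Both $|\sin\pi h_j\ell_j|$ and $|\sin2\pi h_j\ell_j|$ are at least $\|2h_j\ell_j\|$, and $\Pi(2h)\le2^k\Pi(h)$. The lemma follows.
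\end{proof}

\begin{proof}[Proof of Theorems \ref{main:uniform}--\ref{main:forms}, divergence case]
Let $c_0=\log2A$ and
\begin{equation}\label{eq:Phi}
\Phi(x)=\phi(x+c_0)\Bigl(1+\int_0^x\frac{du}{\phi(u+c_0)}\Bigr).
\end{equation}
Then $\Phi$ is non-decreasing, $\Phi(x)/\phi(x+c_0)\to\infty$, and $\sum1/\Phi(n)=\infty$. Say that $h\in\N^m$ is {\bf $a$-resonant} if $|h|\ge3$ and
\[
\Pi(h)^{-1}\ge(\log|h|)^a\,\Phi(\log\log|h|).
\]
The integer $N$ in Lemma \ref{lem:resonance} satisfies $\log\log N\le\log\log|h|+c_0$. By \eqref{eq:dictionary}, a lower bound with exponent $a$ therefore follows, for all $y$ at once, from infinitely many $a$-resonant $h$ along which $\min_j\|2h_j\ell_j\|$ is bounded away from zero. For Theorem \ref{main:single} the $\ell_j$ are given by \eqref{eq:sides}, and by countability we may fix the vectors $n^{(j)}$. For Theorem \ref{main:uniform}, which implies Theorem \ref{main:forms}, the patch may vary with $h$.

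\emph{The case $m\ge2$.} Let $h$ run over the large primitive vectors of $\N^m$, and let $\E_h$ be the event that $h$ is $(k-1)$-resonant. These events are pairwise independent. For small $x$ we have $\Prob(\prod_i\|\theta_i(h)\|\le x)\gg x(\log(1/x))^{d-1}$, so
\[
\Prob(\E_h)\gg\frac1{[h](\log|h|)^m\,\Phi(\log\log|h|)} .
\]
A positive proportion of the integer vectors in $\prod_j[2^{l_j},2^{l_j+1})$ are primitive once all the $l_j$ are large. So the sum of $1/[h]$ over primitive $h$ with $2^l\le|h|<2^{l+1}$ is $\gg l^{m-1}$. Hence $\sum_h\Prob(\E_h)$ diverges, by comparison with $\sum_l1/(l\Phi(\log l))$.

For $0<\gamma<1/(2m)$, let $\E_h'$ be the part of $\E_h$ on which $\|2h_jL_j(n^{(j)})\|\ge\gamma$ for all $j$. As $m\ge2$, the variable $\theta(h)\bmod1$ is independent of each single row of $L$. Thus $\Prob(\E_h')\ge(1-2m\gamma)\Prob(\E_h)$, while $\Prob(\E_h'\cap\E_{h'}')\le\Prob(\E_h)\Prob(\E_{h'})$ for $h\ne h'$. Lemma \ref{lem:BC} gives $\Prob(\limsup\E_h')\ge(1-2m\gamma)^2$. Letting $\gamma\to0$ proves all three theorems in this case.

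\emph{The case $m=1$ of Theorem \ref{main:single}.} Here $\ell\equiv L(n)$, and we may suppose that $n_d\ne0$. By Lemma \ref{lem:gallagher}, almost every choice of the first $d-1$ coefficients of $L$ admits an increasing sequence of integers $h$ which are $(d-1)$-resonant whatever the last coefficient is. By Weyl's metric theorem \cite[Chapter 1, Theorem 4.1]{KN}, for almost every last coefficient the numbers $2hL(n)$ are uniformly distributed modulo $1$ along this sequence. Since $d-1=k-2$, Fubini's theorem gives the result.

\emph{The case $m=1$ of Theorem \ref{main:uniform}.} By Lemma \ref{lem:gallagher}, almost every $L$ has infinitely many $d$-resonant $h$. It remains to find a suitable gap for each of them. For $r\in\N$ let $G(r)$ be the length of the longest $r$-gap. By Section \ref{sec:upper},
\[
G(r)\le r^{-d}\Delta_r(L)\ll_Lr^{-d}(\log r)^k.
\]
By \eqref{eq:dioph} with $l=d-1$, the values of $L$ at the integer points of any one face of $[-r-1,r+1]^d$ are $\gg_Lr^{-d+1/2}$ apart modulo $1$. (For $d=1$ a face is a single point.) So for large $r$, each $r$-gap receives at most $2d$ new points on passing to $r+1$, and $G(r+1)\ge G(r)/(2d+1)$. Given a large $h$, take the least $r$ with $G(r)\le1/(4h)$. Then $\ell=G(r)$ satisfies $\|2h\ell\|\ge1/(4d+2)$, as required.
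\end{proof}

\section{Repetitivity}\label{sec:rep}

For $x\in\R^d$ and $r\in\N$ put $\delta(x,r)=\min_{0<|n|\le2r}\|\inner nx\|$. The shortest $r$-gap of $L_j$ has length $\delta(\alpha_j,r)$. So $M(r)$ is the time needed for an orbit of $L$ to meet every box with these side lengths. Almost sure covering estimates for targets of prescribed size are given in \cite{Kim}. Here the target depends on $L$, and we must estimate the two effects jointly.

\subsection{The convergence case}

\begin{proof}[Proof of Theorem \ref{main:repetitivity}, convergence case]
For large $t\in\N$ let
\[
r=2^t,\qquad\psi(t)=t(\log t)^m\phi(\log t-1),\qquad N=\lceil r^m\psi(t)^{1/d}\rceil .
\]
As $M$ is non-decreasing, it suffices to show that almost surely $M(r)\le N$ for large $t$. By Borel--Cantelli we may assume that $\delta(\alpha_j,r)\ge r^{-d}t^{-2}$ for all $j$.

If $M(r)>N$, then some set $[-N,N]^d\times(Q-y^*)$, with $Q$ an acceptance domain, misses the lattice $\{(n,L(n)+p)\}$. The dual lattice is $\{(q-\theta(h),h)\}$. By Lemma \ref{lem:flat} there are a constant $C$ and an $h\in\Z^m$ with
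\begin{equation}\label{eq:flat}
\|\theta(h)\|\le C/N,\qquad|h_j|\,\delta(\alpha_j,r)\le C\quad(1\le j\le m).
\end{equation}
Here $h\ne0$ since $N>C$, and $|h|\le H:=Cr^dt^2$. Define a measure on $\T^d$ by
\[
\mu(S)=\sum_{0<|q|\le H}|\{x\in\T^d\mid qx\in S,\ |q|\,\delta(x,r)\le C\}| .
\]
We claim that $\mu$ has density $O(r^d\log t)$. The rows of $L$ are independent, so the expected number of solutions of \eqref{eq:flat} with $0<|h|\le H$ is $\sum_{l=1}^m\binom ml\mu^{*l}(\{\|x\|\le C/N\})$. Given the claim, this is
\[
\ll(r^d\log t)^mN^{-d}\ll\frac1{t\,\phi(\log t-1)},
\]
which is summable, and the result follows.

To prove the claim it is enough to consider $q>0$. Its contribution to the density at $\beta\in[0,1)^d$ is $q^{-d}$ times the number of $p\in\{0,\dots,q-1\}^d$ with $q\,\delta((p+\beta)/q,r)\le C$. So the range $q\le r^d$ contributes at most $r^d$. The rest is covered by $O(\log t)$ ranges $X<q\le2X$ with $X\ge r^d$.

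For each pair $(q,p)$ counted in such a range there is a primitive $(n,a)\in\Z^{d+1}$ with
\[
0<|n|\le2r,\qquad|a|\ll|n|,\qquad|\inner n{p+\beta}-aq|\le C .
\]
Fix $(n,a)$, and say $|n_1|=|n|$. The integer $\inner np-aq$ takes $O(1)$ values. For each value, $(p_2,\dots,p_d,q)$ determines $p_1$, and by primitivity it lies in one of $|n|^{d-1}$ residue classes modulo $|n|$. As $|n|\le2X$, there are $O(X^d/|n|)$ pairs $(q,p)$. Summing over $a$ and $n$ gives $O(r^dX^d)$ pairs. So each range contributes $O(r^d)$, as claimed.
\end{proof}

\subsection{The divergence case}

The proof of the next lemma follows the local Borel--Cantelli scheme of ubiquity theory \cite{BDV}. When $m\ge2$ the sets involved have structure at two different scales.

\begin{lemma}\label{lem:ubiquity}
Let $k\ge3$ and $\mathcal T\subseteq\N$. Suppose that $t\le\psi(t)\le t^2$ for $t\in\mathcal T$, and that $w_t=(\log t)^m/\psi(t)$ has divergent sum over $\mathcal T$. Let $\F_t$ be the set of $L$ for which some $h\ne0$ satisfies
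\[
\|\theta(h)\|\le C2^{-mt}\psi(t)^{-1/d},\qquad|h_j|\,\delta(\alpha_j,C2^t)\le\frac1{4m}\quad(1\le j\le m).
\]
If the integer $C=C(k)$ is large enough, then almost every $L$ lies in $\F_t$ for infinitely many $t\in\mathcal T$.
\end{lemma}

\begin{proof}
Fix a cube $\mathcal C\subset[0,1]^{dm}$, and let $\Prob$ and $\Ex$ now refer to normalised measure on $\mathcal C$. By the Lebesgue density theorem it is enough to show that $\Prob(\limsup\F_t)\gg1$, with a constant independent of $\mathcal C$. Below, $t\in\mathcal T$ is large in terms of $\mathcal C$, and
\[
r=2^t,\qquad\rho=\rho_t=r^{-d-1},\qquad\psi=\psi(t),\qquad\gamma=1/(8k).
\]

\emph{Step 1: cells.} Call $x\in\R^d$ good if $\|qx\|>1/r$ for $1\le q\le cr^d$. In a fixed cube, each large $q$ excludes a proportion $O(r^{-d})$, and the finitely many other $q$ exclude $o(1)$. So for a small $c=c(k)$, at least half of $\mathcal C$ consists of matrices with all rows good.

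For good $x$, the unimodular lattice
\[
\Lambda_x=\{(qr^{-d},r(p-qx))\mid(q,p)\in\Z\times\Z^d\}
\]
has no non-zero vector shorter than $c$. By Minkowski's second theorem it has a basis of bounded vectors. The largest first coordinate among them has modulus $\gg1$. Making it positive, and adding twice that vector to the others, we get a basis $(q_i,p_i)$, $0\le i\le d$, of $\Z^{d+1}$ with
\[
q_i\asymp r^d,\qquad|p_i/q_i-x|\ll\rho .
\]
The dual lattice consists of the vectors $(r^d(\inner nx-a),n/r)$, and the dual basis is also bounded. So the points $p_i/q_i$ with $1\le i\le d$ lie on a hyperplane $\mathcal H_x=\{z\mid\inner nz=a\}$ with $(n,a)$ integral and $0<|n|\le Cr$. In particular
\begin{equation}\label{eq:hyperplane}
\delta(z,Cr)\ll r\dist(z,\mathcal H_x)\qquad(z\in\R^d).
\end{equation}

Choose $\asymp|\mathcal C|\rho^{-dm}$ disjoint cubes in $\mathcal C$, of side a large constant times $\rho$, centred at matrices with good rows. We call them {\bf cells}. The constant is chosen so that, for each row $x$ of the centre, the points $p_i/q_i$ lie in the middle half of the corresponding factor of the cell. We shall construct sets $\E_t\subset\F_t$, contained in the cells, such that:
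\begin{itemize}
\item[(a)] $\Prob(\E_t)\gg w_t$, and $\E_t$ fills a proportion $O(w_t)$ of each cell;
\item[(b)] in each cell, $\E_t$ lies within $O(\rho t^{-\gamma})$ of a hyperplane.
\end{itemize}

\emph{Step 2: construction for $m=1$.} Here $d\ge2$. In the cell centred at $x$, for each primitive $b\in\N^d$ with $|b|\le t^\gamma$, put
\[
(q_b,p_b)=\sum_{i=1}^db_i(q_i,p_i),\qquad z_b=p_b/q_b\in\mathcal H_x .
\]
Then $q_b\asymp|b|r^d$, and $z_b$ lies in the middle half of the cell. The vectors $q_br^{-d}(1,(z_b-x)/\rho)$ belong to $\Lambda_x$, and no two are proportional. So any two of them span an area $\gg1$, which gives $|z_b-z_{b'}|\gg\rho/(|b||b'|)\ge\rho t^{-2\gamma}$. The cubes of radius $\rho\psi^{-1/d}/|b|$ about the $z_b$ are therefore disjoint. Let $\E_t$ be their union, over all cells.

On the cube about $z_b$ we have $\|q_bz\|\ll r^{-1}\psi^{-1/d}$, and $q_b\delta(z,Cr)\ll\psi^{-1/d}$ by \eqref{eq:hyperplane}. So $\E_t\subset\F_t$. The proportion of each cell which is filled is $\asymp\psi^{-1}\sum_b|b|^{-d}\asymp w_t$, since $d\ge2$. This gives (a), and (b) is clear. Note that all these cubes have side at least $\rho t^{-2}$.

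\emph{Step 3: construction for $m\ge2$.} Let $\sigma=\sigma_t=r^{-k}$. We use three nested dyadic grids, of {\bf large}, {\bf medium} and {\bf small} cubes. Their sides are the greatest powers of two not exceeding $\rho/t$, $\sigma t^4$ and $\sigma t^{-4}$ respectively.

In a cell whose centre has rows $x_j$, put $\epsilon_j=\dist(\alpha_j,\mathcal H_{x_j})/\rho$. Select the large cubes in the cell at whose centres $t^{-2\gamma}\le\epsilon_j\le t^{-\gamma}$ for all $j$. On a selected cube, freeze each $\epsilon_j$ at its central value and put
\[
\lambda_t=(\psi\,\epsilon_1\cdots\epsilon_m)^{-1}\in[t^{-2},t^{-3/4}].
\]
Elsewhere put $\lambda_t=0$. On a cell, the unfrozen $\epsilon_j$ are independent with densities $\asymp1$ near $0$, and freezing changes them by $O(1/t)$. So the mean of $\lambda_t$ on each cell is $\asymp(\log t)^m/\psi=w_t$.

Let $K$ be a medium cube inside a selected cube. By \eqref{eq:hyperplane}, $\delta(\alpha_j,Cr)\le C_1\epsilon_jr^{-d}$ on $K$, for a constant $C_1$. Put
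\[
H_j=\frac{r^d}{4mC_1\epsilon_j},\qquad\eta_0=(H_1\cdots H_m)^{-1/d},\qquad\eta=r^{-m}\psi^{-1/d}.
\]
Then $r^d\le H_j\le r^dt$, $\eta\le\eta_0\le r^{-m}$, and $(\eta/\eta_0)^d\asymp\lambda_t$. By Minkowski's theorem, every $L\in K$ has an $h\ne0$ with $|h_j|\le H_j$ and $\|\theta(h)\|\le\eta_0$. On a proportion $\gg\lambda_t$ of the cube of radius $3\eta_0/|h|$ about $L$, the same $h$ satisfies $\|\theta(h)\|\le\eta$. To see this, pick $j$ with $|h_j|=|h|$, move the other rows by at most $\eta_0/(m|h|)$, and solve for the $j$th row.

Call $L$ bad if $\|\theta(g)\|\le r^{-m}$ for some $0<|g|\le r^dt^{-3}$. The bad set has Lebesgue measure $O(t^{-3m})$, hence probability $o(w_t)$. If $L$ is not bad, the radius above is at most $3\sigma t^3$, which is negligible compared with the side of $K$. So if at most half of $K$ is bad, Vitali's covering lemma shows that a proportion $\gg\lambda_t$ of $K$ admits an $h\ne0$ with $|h_j|\le H_j$ and $\|\theta(h)\|\le\eta$.

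Every small cube of $K$ meeting this set lies in $\F_t$, since $\theta(h)$ varies on it by at most $mr^dt\cdot\sigma t^{-4}\le\eta$. One small cube fills a proportion $O(t^{-8})$ of $K$. We may therefore choose $\E_t\cap K\subset\F_t$ to be a union of small cubes filling a proportion $\asymp\lambda_t$ of $K$. In all other medium cubes we let $\E_t$ be empty. Those which are more than half bad have total probability $o(w_t)$. So (a) holds, and (b) follows from $\epsilon_1\le t^{-\gamma}$.

\emph{Step 4: overlaps.} Let $t<u$ be large elements of $\mathcal T$. Suppose first that $2^{u-t}\le u^8$. By (b), the cells of level $u$ which meet $\E_t$ have total probability $O(t^{-\gamma}+2^{t-u})$. By (a),
\[
\Prob(\E_t\cap\E_u)\ll w_u(t^{-\gamma}+2^{t-u}).
\]
For fixed $u$, these terms sum to $O(w_u)$.

Now suppose that $2^{u-t}>u^8$. The function $\chi_{\E_u}$, and also $\lambda_u$ when $m\ge2$, has mean $O(w_u)$ on any cube of side $\gg\rho_u$. If $m=1$, or if $m\ge2$ and $\rho_u\le\sigma_tt^{-4}$, then $\E_t$ is a disjoint union of such cubes. In these cases $\Prob(\E_t\cap\E_u)\ll w_tw_u$.

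There remains the case $m\ge2$, $\rho_u>\sigma_tt^{-4}$. Since $\sigma_uu^4\le\sigma_tt^{-4}$, the set $\E_t$ is a union of medium cubes of level $u$. Hence
\[
\Prob(\E_t\cap\E_u)\ll\Ex(\chi_{\E_t}\lambda_u).
\]
If $\rho_u/u\ge\sigma_tt^4$, then $\lambda_u$ is constant on medium cubes of level $t$, and the right side is $\ll\Ex(\lambda_t\lambda_u)$. This is $O(w_tw_u)$, because $\lambda_t$ is constant on cubes of side $\gg\rho_t/t\ge\rho_u$. Otherwise $\sigma_tt^{-4}<\rho_u<u\sigma_tt^4$. For fixed $t$ this leaves $O(\log t)$ values of $u$, and each contributes $O(w_tt^{-3/4})$.

Writing $\Sigma_T$ for the sum of the $w_t$ with $t\le T$, we have shown that
\[
\sum_{t,u\le T}\Prob(\E_t\cap\E_u)\ll\Sigma_T^2+\Sigma_T .
\]
By (a) and Lemma \ref{lem:BC}, $\Prob(\limsup\E_t)\gg1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:repetitivity}, divergence case]
With $\Phi$ as in \eqref{eq:Phi}, let $\psi(t)=t(\log t)^m\Phi(\log t)$. Then $\sum w_t=\infty$, and $\psi(t)\ge t$ for large $t$. The terms with $\psi(t)>t^2$ have finite sum, so Lemma \ref{lem:ubiquity} applies to the remaining $t$.

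Suppose that $L\in\F_t$, take $h$ as in the lemma, and let $N=\lfloor2^{mt}\psi(t)^{1/d}/(8dC)\rfloor$. Let $Q$ be an acceptance domain with side lengths $\delta(\alpha_j,C2^t)$. The map $x\mapsto\inner hx\bmod1$ sends $Q$ into an arc of length $1/4$, and sends every $L(n)$ with $|n|\le N$ into $[-1/8,1/8]$. So the sets $Q+L(n)$, $|n|\le N$, miss a non-empty open subset of $\T^m$. This subset contains some $y^*$, and therefore $M(C2^t)>N$. For almost every $L$ this happens infinitely often. As $\Phi(\log t)/\phi(\log\log(C2^t))\to\infty$, the estimate of the theorem fails.
\end{proof}

\end{document}
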